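\documentclass[reqno]{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{upgreek}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dvs}{\mathrm{dvs}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\title{A direct comparison of exterior bundles in diffeology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen and Wu proved that the differential $k$-forms on a diffeological space $X$
are the sections of the dual of a colimit $T^kX$ of exterior bundles, and that
$T^kX$ is the $k$-th exterior power of the tangent bundle if $k \leq 1$ or $X$ is filtered.
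We give a short proof of their theorem from the definitions.
The first half comes from a cycle of three explicit maps, and the second from a formula
for the inverse of the comparison map.
We also answer one of their questions, by showing that Iglesias-Zemmour's bundle of forms
need not carry the subset diffeology from the dual of $T^kX$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Diffeological spaces extend smooth manifolds to a setting that includes quotients,
singular subsets and mapping spaces.
Constructions that agree on manifolds often separate in this generality, and one
would like to know when they still agree.
This paper concerns the description of differential forms as sections of a bundle.

Following Souriau, a $k$-form on a diffeological space $X$ is specified by its pullbacks
along all plots $U \to X$.
Iglesias-Zemmour~\cite{I} collects the pointwise values of such forms into a bundle
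$\Uplambda^kX$.
Christensen and Wu~\cite{CW3} compare it with the duals of two other bundles:
the exterior power $\Ext^k T^{\dvs}X$ of the internal tangent bundle, and the colimit $T^kX$
of the bundles $\Ext^k TU$ over all plots.
There are canonical maps
\[
  i : \Uplambda^kX \longrightarrow (T^kX)^*
  \qquad\text{and}\qquad
  \rho : T^kX \longrightarrow \Ext^k T^{\dvs}X ,
\]
and their main result is the following.

\begin{thmintro}[{\cite[Theorem~1]{CW3}}]\label{th:main}
Let $X$ be a diffeological space and let $k \geq 0$.
\begin{enumerate}
\item The map $i_* : \Gamma(\Uplambda^kX) \to \Gamma((T^kX)^*)$ is an isomorphism of
diffeological vector spaces, and $\Gamma((T^kX)^*)$ is naturally isomorphic to
$\Omega^k(X)$ as a diffeological vector space.
\item Suppose that $k \leq 1$ or that $X$ is filtered.
Then $\rho$ is an isomorphism of diffeological vector pseudo-bundles, and so its dual
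$\rho^*$ gives an isomorphism between the spaces of sections.
\end{enumerate}
\end{thmintro}

In~\cite{CW3}, part~(1) rests on showing that colimits of pseudo-bundles are enriched
over diffeological spaces, on a correspondence between bundle maps and sections of
Hom bundles, and on Iglesias-Zemmour's description of $\Gamma(\Uplambda^kX)$ by
means of the Liouville form.
For part~(2), a criterion for finitary functors from~\cite{AMSW} shows that $\rho$ is
bijective, and a lifting argument then shows that it is a subduction.

Our proof needs neither the three results used for~(1) nor the theory of finitary functors.
For~(1), we write down smooth linear maps
\[
  \Omega^k(X) \longrightarrow \Gamma(\Uplambda^kX) \xrightarrow{\ i_*\ }
  \Gamma((T^kX)^*) \longrightarrow \Omega^k(X) .
\]
The composite is the identity and the last two maps are injective, so all three are
isomorphisms.
In particular, Iglesias-Zemmour's description is a consequence of the argument.
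For~(2), we write down the inverse of $\rho$: move $k$ tangent vectors into a single plot
and take their wedge product there.
This one formula shows both that $\rho$ is bijective and that its inverse is smooth.

Several ideas are borrowed.
The model of the colimit in Lemma~\ref{le:model} is a special case of the construction
in~\cite[Section~4.2]{CW1}; we verify it from scratch.
Our check that the formula is independent of choices is the classical argument for
commuting filtered colimits with finite products~\cite[Section~IX.2]{M}.
The cocone in our smoothness check is the one used for the lifting argument
in~\cite[Theorem~4.4]{CW3}; see also~\cite[Theorem~4.12]{CW2}.
The degree one comparison of forms with functions on the tangent bundle also appears
in~\cite[Proposition~4.6]{MW}.
Blohmann~\cite{B1,B2} studies a parallel comparison for elastic spaces, where it is an
axiom that the relevant colimits commute with fibre powers of the tangent bundle.

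\medskip

Section~\ref{se:background} fixes the definitions, and Section~\ref{se:forms} contains
the whole proof of Theorem~\ref{th:main}.
Section~\ref{se:axes}, which is not needed for the proof, shows that $i$ can fail to be an
induction. This settles a question raised in~\cite[Remark~4.3]{CW3}.

\section{Background}\label{se:background}

\subsection{Diffeological spaces}

The letters $U$, $V$ and $W$ denote open subsets of Euclidean spaces.
A \textbf{diffeology} on a set $X$ is a class of functions $U \to X$, called \textbf{plots},
which contains the constants, is closed under precomposition with smooth maps, and is local
on $U$.
A function is \textbf{smooth} if it takes plots to plots.
Subsets, products, quotients and mapping spaces carry their usual diffeologies~\cite{I}.
In particular, a function $Y \to C^\infty(X,Z)$ is smooth exactly when its adjoint
$Y \times X \to Z$ is smooth.

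A \textbf{pointed plot} at $x \in X$ is a plot $p : U \to X$ together with a point $u \in U$
such that $p(u) = x$.
A morphism $g : (p,u) \to (r,w)$ is the germ at $u$ of a smooth map with $g(u) = w$ and
$r \circ g = p$.
This defines the \textbf{germ category} $\cG(X,x)$.
(One often requires $u = 0$, which gives an equivalent category by translation.)
We omit base points when they are clear.
The space $X$ is \textbf{filtered}~\cite{CW2} if, for all $x$, each finite diagram in $\cG(X,x)$
admits a cocone.

\subsection{Pseudo-bundles and fibrewise operations}\label{ss:bundles}

We use the definitions of~\cite{V,P,CW3}.
A \textbf{(diffeological vector) pseudo-bundle} is a smooth map $E \to X$ whose fibres $E_x$
are vector spaces, with smooth addition, scalar multiplication and zero section.
A \textbf{bundle map} is a smooth, fibrewise linear map covering a smooth map of the bases.
The smooth sections form a diffeological vector space $\Gamma(E) \subseteq C^\infty(X,E)$.

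The \textbf{dual} $E^*$ has as its fibre over $x$ the smooth linear functionals on $E_x$.
A function $V \to E^*$ is a plot if it lies over a plot of $X$ and the associated function
$V \times_X E \to \R$ is smooth.
Thus evaluation $E^* \times_X E \to \R$ is smooth.
Also, for any smooth $Y \to X$, a smooth function $Y \times_X E \to \R$ that is linear
in the second variable defines a smooth map $Y \to E^*$.

For $k \geq 1$, the \textbf{exterior power} $\Ext^k E$ has fibres $\Ext^k E_x$.
A function $V \to \Ext^k E$ is a plot if it is locally a finite sum of terms
$P_1 \wedge \cdots \wedge P_k$, where the $P_j$ are plots of $E$ lying over a common plot of $X$.
This is the quotient diffeology from the tensor power, written out.
We set $\Ext^0 E = X \times \R$.
Expanding in the coordinate frame shows that $\Ext^k TU$ has its usual smooth structure.
For a smooth map $g : U \to W$, we write $g_* : \Ext^k TU \to \Ext^k TW$ for the induced map.

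The \textbf{internal tangent space} $T_xX$ is the colimit of the vector spaces $T_uU$
over $\cG(X,x)$.
The \textbf{tangent bundle} $T^{\dvs}X$ of~\cite{CW1} is the disjoint union of these spaces,
with the smallest diffeology for which it is a pseudo-bundle and the canonical map
$p_* : TU \to T^{\dvs}X$ is smooth for each plot $p$.

\subsection{Differential forms}\label{ss:forms}

A \textbf{$k$-form} $\omega$ on $X$ assigns to each plot $p : U \to X$ a smooth, fibrewise
linear function $\omega_p : \Ext^k TU \to \R$, in such a way that
$\omega_{r \circ g} = \omega_r \circ g_*$ for all plots $r$ and smooth maps $g$.
The space $\Omega^k(X)$ of $k$-forms carries the largest diffeology for which all of the
functions $(\omega,\xi) \mapsto \omega_p(\xi)$ are smooth.

A form $\omega$ \textbf{vanishes at $x$} if $\omega_p$ is zero on $\Ext^k T_uU$ for every
pointed plot $(p,u)$ at $x$.
Write $[\omega]_x$ for the class of $\omega$ modulo the forms that vanish at $x$.
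These classes make up the pseudo-bundle $\Uplambda^kX$, whose diffeology is the quotient
diffeology for the map $X \times \Omega^k(X) \to \Uplambda^kX$ sending $(x,\omega)$ to
$[\omega]_x$.

\section{Bundles of \texorpdfstring{$k$}{k}-forms}\label{se:forms}

We first describe the plots of $T^kX$.
The two parts of Theorem~\ref{th:main} are then proved as
Theorems~\ref{th:sections} and~\ref{th:rho}.

\subsection{The colimit bundle}

Let $T^k_xX$ be the colimit of the vector spaces $\Ext^k T_uU$ over $\cG(X,x)$.
That is, it is the direct sum of these spaces modulo the relations
\begin{equation}\label{eq:rel}
  p_*\xi = r_*g_*\xi \qquad \text{for } g : (p,u) \to (r,w) \text{ and } \xi \in \Ext^k T_uU ,
\end{equation}
where $p_*\xi$ denotes the class of $\xi$ in the summand of $(p,u)$.
Put $T^kX = \coprod_x T^k_xX$, so that each plot $p : U \to X$ gives a function
$p_* : \Ext^k TU \to T^kX$.
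An \textbf{elementary map} is a composite $p_*f$ with $f : V \to \Ext^k TU$ smooth.
Declare a function $V \to T^kX$ to be a plot if it is locally a finite sum of
elementary maps lying over a common plot of $X$.

\begin{lem}\label{le:model}
These plots make $T^kX \to X$ a pseudo-bundle.
It is the colimit, in the category of pseudo-bundles, of the bundles $\Ext^k TU \to U$
indexed by the plots of $X$.
\end{lem}

\begin{proof}
The class of plots is local and closed under precomposition, and it contains the constants
because the vectors $p_*\xi$ span each fibre.
It is closed under fibrewise sums and under multiplication by smooth functions, and the
zero lift of a plot $q$ is the elementary map $q_*0$.
So $T^kX$ is a pseudo-bundle.

Let $F_p : \Ext^k TU \to E$ be a cocone with values in a pseudo-bundle $E \to B$.
The maps on bases are the composites of the plots $p$ with a unique smooth map $X \to B$.
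The $F_p$ respect~\eqref{eq:rel}, since a germ becomes a map of plots after restricting $p$.
So there is a unique fibrewise linear function $F : T^kX \to E$ with $F p_* = F_p$.
It takes elementary maps to plots, and hence does the same to their sums.
\end{proof}

Any pseudo-bundle diffeology for which the maps $p_*$ are smooth must contain the plots above.
Hence $T^1X = T^{\dvs}X$.
The maps $\Ext^k(p_*) : \Ext^k TU \to \Ext^k T^{\dvs}X$ form a cocone, and
$\rho : T^kX \to \Ext^k T^{\dvs}X$ is the resulting bundle map:
\[
  \rho\big(p_*(v_1 \wedge \cdots \wedge v_k)\big) = p_*v_1 \wedge \cdots \wedge p_*v_k .
\]

\subsection{Forms as sections}

A $k$-form respects the relations~\eqref{eq:rel}, so there is a pairing
\begin{equation}\label{eq:pairing}
  \Omega^k(X) \times T^kX \longrightarrow \R, \qquad
  \langle \omega, p_*\xi \rangle = \omega_p(\xi) ,
\end{equation}
which is bilinear on each fibre.
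It is smooth: on a plot $y \mapsto \big(\omega^y, \sum_j p_{j*}f_j(y)\big)$ it takes the value
$\sum_j \omega^y_{p_j}(f_j(y))$, which is smooth in $y$.
It therefore defines a smooth map $X \times \Omega^k(X) \to (T^kX)^*$, whose kernel over $x$
consists of the forms that vanish at $x$.
Passing to the quotient gives the injective bundle map
\[
  i : \Uplambda^kX \longrightarrow (T^kX)^*, \qquad
  i([\omega]_x) = \langle \omega, - \rangle\big|_{T^k_xX} .
\]

\begin{thm}\label{th:sections}
For $\omega \in \Omega^k(X)$, $s \in \Gamma((T^kX)^*)$ and $\xi \in \Ext^k T_uU$, set
\[
  a(\omega)(x) = [\omega]_x \qquad\text{and}\qquad b(s)_p(\xi) = s(p(u))(p_*\xi) .
\]
Then each of the maps
\[
  \Omega^k(X) \xrightarrow{\ a\ } \Gamma(\Uplambda^kX) \xrightarrow{\ i_*\ }
  \Gamma((T^kX)^*) \xrightarrow{\ b\ } \Omega^k(X)
\]
is an isomorphism of diffeological vector spaces, and $b$ is natural in $X$.
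\end{thm}

\begin{proof}
The adjoint of $a$ is the quotient map, so $a$ is well defined and smooth.
The map $i_*$ is smooth because $i$ is.
The expression $s(p(u))(p_*\xi)$ is built from $p_*$ and evaluation maps, so it is
jointly smooth in $(s,\xi)$, and~\eqref{eq:rel} shows that it is compatible with maps of plots.
Hence $b$ is well defined and smooth.
All three maps are linear.

By~\eqref{eq:pairing}, $b\, i_*\, a = \id$.
The map $i_*$ is injective because $i$ is, and $b$ is injective because the vectors
$p_*\xi$ span each fibre.
A right inverse of an injective map is a two-sided inverse.
Applying this to $b$ and to $b\, i_*$ gives
\[
  b^{-1} = i_*\, a, \qquad a^{-1} = b\, i_*, \qquad\text{and hence}\qquad (i_*)^{-1} = a\, b .
\]
These inverses are smooth.

Finally, a smooth map $\varphi : Y \to X$ induces the bundle map $T^kY \to T^kX$ that sends
$p_*\xi$ to $(\varphi p)_*\xi$, and sections of the dual pull back along it.
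Thus $b(\varphi^*s)_p = b(s)_{\varphi p} = (\varphi^*b(s))_p$.
\end{proof}

\subsection{Inverting the comparison map}

\begin{thm}\label{th:rho}
If $k \leq 1$ or $X$ is filtered, then $\rho$ has a smooth inverse.
Consequently, $\rho^*$ is an isomorphism of pseudo-bundles and induces an isomorphism
$\Gamma((\Ext^k T^{\dvs}X)^*) \cong \Gamma((T^kX)^*)$.
\end{thm}

\begin{proof}
The second sentence follows from the first by taking duals and sections.

For $k = 1$, $\rho$ is the identity.
For $k = 0$, the plot $\R^0 \to X$ with value $x$ maps to every pointed plot at $x$, so
$p_*(u,t)$ depends only on $(p(u),t)$.
Hence $(p(u),t) \mapsto p_*(u,t)$ is inverse to $\rho$.
It takes a plot $(q,t)$ of $X \times \R$ to the elementary map $q_* \circ (\id,t)$, so it is smooth.

Now let $k \geq 2$ and let $X$ be filtered.
Given pointed plots $(p_j,u_j)$ at $x$ and vectors $v_j \in T_{u_j}U_j$, for $1 \leq j \leq k$,
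choose morphisms $g_j : p_j \to r$ to a common pointed plot, and put
\begin{equation}\label{eq:sigma}
  \sigma(p_{1*}v_1 \wedge \cdots \wedge p_{k*}v_k)
  = r_*(g_{1*}v_1 \wedge \cdots \wedge g_{k*}v_k) .
\end{equation}

\smallskip\noindent
\textbf{The formula is well defined.}
Let $g'_j : p_j \to r'$ be a second choice.
A cocone on the diagram formed by all of the $g_j$ and $g'_j$ gives $c : r \to r''$ and
$c' : r' \to r''$ with $c g_j = c' g'_j$ for every $j$.
By~\eqref{eq:rel}, both choices give the value obtained from the morphisms $c g_j$.
So the right side of~\eqref{eq:sigma} depends only on the pairs $(p_j,v_j)$.
It is linear in each $v_j$ and changes sign when two pairs are exchanged.
It is also unchanged when $(p_j,v_j)$ is replaced by $(\bar p_j, e_*v_j)$ for a morphism
$e : p_j \to \bar p_j$: having chosen $\bar g_j$ for $\bar p_j$, we may take $g_j = \bar g_j e$.
These replacements are the defining relations of $T_xX$.
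We therefore get an alternating multilinear map on $T_xX$, that is, a linear map
$\sigma : \Ext^k T_xX \to T^k_xX$ satisfying~\eqref{eq:sigma}.

\smallskip\noindent
\textbf{It is inverse to $\rho$.}
Taking $p_j = r$ and $g_j = \id$ in~\eqref{eq:sigma} shows that $\sigma\rho = \id$.
Applying $\rho$ to~\eqref{eq:sigma} shows that $\rho\sigma = \id$, since
$r_*g_{j*}v_j = p_{j*}v_j$.

\smallskip\noindent
\textbf{It is smooth.}
By multilinearity, a plot of $\Ext^k T^{\dvs}X = \Ext^k T^1X$ is locally a sum of plots
\[
  P = p_{1*}f_1 \wedge \cdots \wedge p_{k*}f_k ,
\]
where $f_j : V \to TU_j$ is smooth, lies over $h_j : V \to U_j$, and $q = p_j h_j$ is
independent of $j$.
It suffices to show that $\sigma P$ is a plot near each $y_0 \in V$.
The morphisms $h_j : (q,y_0) \to (p_j,h_j(y_0))$ form a finite diagram in $\cG(X,q(y_0))$.
A cocone provides a plot $r$ and smooth maps $g_j$, defined near $h_j(y_0)$, such that
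$r g_j = p_j$ near $h_j(y_0)$ and $g_1h_1 = \cdots = g_kh_k$ near $y_0$.
These same maps $g_j$ are then a valid choice in~\eqref{eq:sigma} for $P(y)$, for every $y$
near $y_0$.
So near $y_0$ we have
\[
  \sigma P = r_*(g_{1*}f_1 \wedge \cdots \wedge g_{k*}f_k) ,
\]
which is an elementary map.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{rem}
Formula~\eqref{eq:sigma} also explains the counterexamples in~\cite[Examples~4.6 and~4.7]{CW3}.
At the crossing of the coordinate axes, the two axes do not map to a common plot.
At the origin of $\R^2/\{\pm 1\}$, with $p_1 = p_2 = r$ the quotient map, the choices
$(g_1,g_2) = (\id,\id)$ and $(\id,-\id)$ give values of opposite sign.
\end{rem}

\section{The axes in the plane}\label{se:axes}

One might hope to explain Theorem~\ref{th:main}(1) by identifying $\Uplambda^kX$ with a
subbundle of $(T^kX)^*$, equipped with the subset diffeology.
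That is, one might hope that $i$ is an \textbf{induction}.
We show that this fails, using a variant of the plots supported at the origin that appear
in~\cite[Section~5]{CW3}.

Let $X_g$ be the union of the coordinate axes in $\R^2$, with the diffeology generated by
$j_1(t) = (t,0)$ and $j_2(t) = (0,t)$.
Write $dx \in \Omega^1(X_g)$ for the restriction of the usual form on $\R^2$.

\begin{prop}
The map $i : \Uplambda^1X_g \to (T^1X_g)^*$ is not an induction.
\end{prop}

\begin{proof}
Let $\gamma(t) = e^{-1/t^2}\sin(\pi/t)$, with $\gamma(0) = 0$, and let $q = j_2\gamma$.
The function $\gamma$ is smooth, and its zero set is countable and accumulates at $0$.
Let $\chi : \R \to \R$ be $1$ at $0$ and $0$ elsewhere, and define
\[
  P : \R \longrightarrow \Uplambda^1X_g, \qquad P(t) = \chi(t)\,[dx]_{q(t)} .
\]

We first show that $iP$ is a plot.
Given a plot $(\tau,Q) : V \to \R \times_{X_g} T^1X_g$, we must check that
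$(\chi \circ \tau) \cdot \langle dx, Q \rangle$ is smooth.
After shrinking $V$ to a ball, $Q$ is a sum of elementary maps of the forms $j_{1*}f$ and
$j_{2*}f$, all lying over $q\tau$.
If only the second kind occurs, then $\langle dx, Q \rangle = 0$.
Otherwise, $q\tau$ lies in both axes, so $\gamma\tau = 0$.
Then $\tau$ has countable image and is therefore constant.
In both cases the function is smooth.

Suppose that $P$ were a plot.
Near $0$ we could then write $P(t) = [\omega^t]_{q(t)}$ for a plot $t \mapsto \omega^t$
of $\Omega^1(X_g)$.
Let $\eta$ be the image under $j_{1*}$ of the unit tangent vector at $0 \in \R$.
The smooth function $t \mapsto \langle \omega^t, \eta \rangle$ agrees with $\chi$ at the zeros
of $\gamma$, since $q(t)$ is the origin there.
So it is $1$ at $t = 0$ and $0$ at $t = 1/n$ for all large $n$, which is impossible.
\end{proof}

\end{document}
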